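\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\frob}{\operatorname{F}}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary tail bound for Frobenius numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aliev, Henk and Hinrichs on the Frobenius number of a random vector. The proof yields the optimal exponent, as conjectured by Str\"ombergsson.
\end{abstract}

\maketitle

\section{Introduction}

Let $a=(a_1,\dots,a_n)$ be a vector of positive integers with $\gcd(a)=1$. Its \emph{Frobenius number} $\frob(a)$ is the largest integer not of the form $\langle a,z\rangle$ with $z\in\Z^n_{\geq0}$. We also use
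\[
 f(a)=\frob(a)+a_1+\dots+a_n,\qquad \Pi(a)=(a_1\cdots a_n)^{\frac1{n-1}}.
\]
Thus $f(a)$ is the largest integer not of the form $\langle a,z\rangle$ with $z\in\Z^n_{>0}$. For background see \cite{RA}.

When $n=2$ one has $f(a)=\Pi(a)$. When $n\geq3$, the Frobenius number can be of quadratic order in the maximum norm $|a|_\infty$ (see \cite{EG}), whereas the best lower bound for $f(a)$ in terms of $\Pi(a)$ is a constant multiple of $\Pi(a)$ (Aliev and Gruber \cite{AG}). Davison \cite{Davison}, for $n=3$, and Arnold \cite{Arnold} predicted that $\Pi(a)$ is the typical order of magnitude. To make this precise, let $T\geq1$, and let $\prob$ and $\E$ refer to the uniform distribution on
\[
 G(T)=\{a\in\Z^n_{>0}:\gcd(a)=1,\ |a|_\infty\leq T\}.
\]
All constants implied by $\ll_n$ depend on $n$ alone.

Bourgain and Sinai \cite{BS} proved that $\frob(a)/T^{n/(n-1)}$ is bounded in probability when all the $a_i$ are comparable with $T$. Aliev and Henk \cite{AH} removed this restriction and obtained a power decay for the tail. For the normalization by $\Pi(a)$, the main theorem of Aliev, Henk and Hinrichs \cite[Theorem 1]{AHH} states that, for $n\geq3$,
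\begin{equation}
 \prob\bigl(\frob(a)/\Pi(a)\geq D\bigr)\ll_n D^{-2\frac{n-1}{n+1}}.
 \label{eq:AHH}
\end{equation}
Their argument combines \cite{AH} with a reverse arithmetic-geometric mean inequality. Str\"ombergsson \cite[Section 1]{Str} pointed out that it gives \eqref{eq:AHH} only with an additional $\varepsilon$ in the exponent. He proved the bound
\[
 \prob\bigl(f(a)/\Pi(a)>D\bigr)\ll_n D^{-\frac{n-1}{2}}\bigl(\log(D+2)\bigr)^{\frac{n-3}{2}},
\]
which does imply \eqref{eq:AHH}, and he conjectured that the right-hand side can be replaced by $D^{-(n-1)}$. Both proofs start from Kannan's expression of $f(a)$ as a covering radius \cite{Kannan}, and both depend on Schmidt's theorems on the distribution of sublattices of $\Z^n$ \cite{Schmidt}.

In this note we replace that machinery by a finite geometric series and a counting argument. We obtain the conjectured bound, of which we know no earlier proof.

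\begin{theorem}\label{thm:main}
Let $n\geq3$. For all $T\geq1$ and $D>0$,
\[
 \prob\bigl(f(a)/\Pi(a)\geq D\bigr)\ll_n D^{-(n-1)}.
\]
\end{theorem}

This contains \eqref{eq:AHH}: we have $\frob(a)<f(a)$ and $n-1\geq2\frac{n-1}{n+1}$, and \eqref{eq:AHH} is trivial for $D\leq1$. It also gives the order of the expected Frobenius number \cite[Corollary 1]{AHH}, with no separate treatment of $n=3$.

\begin{corollary}\label{cor:main}
Let $n\geq3$. For $0<s<n-1$ we have $\E\bigl((f/\Pi)^s\bigr)\ll_{n,s}1$, uniformly in $T$. Moreover,
\[
 1\leq\sup_T\ \E\bigl(\frob/\Pi\bigr)\ll_n1.
\]
\end{corollary}

The exponent in Theorem \ref{thm:main} is best possible. Indeed, Marklof \cite{Marklof} showed that $\prob(f/\Pi>D)$ has a limit $\Psi(D)$ as $T\to\infty$, and by \cite[Theorem 2]{Str},
\[
 \Psi(D)\sim\frac{n}{2\zeta(n-1)}\,D^{-(n-1)}\qquad(D\to\infty).
\]
The upper bound $\Psi(D)\ll_nD^{-(n-1)}$ for the limit is due to Li \cite{Li}.

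The proof has two steps and quotes none of the results above. In Section 2 we bound the number of vectors whose small combinations miss a residue class modulo $m$. In Section 3 we take $m$ to be the smallest entry of $a$ and sum. Reduction modulo one entry is a classical device, see Brauer and Shockley \cite{BrSh}. As we recall it, the argument of Bourgain and Sinai \cite{BS} for $n>3$ already uses weighted exponential sums to such a modulus, and we claim no credit for that idea. What we add is an estimate of the right order for every modulus, together with a summation that loses nothing when the $a_i$ have different sizes.

\section{Covering the residues modulo $m$}

From now on $d=n-1$. For an integer $m\geq1$ put
\[
 R(m)=\{r\in\{0,\dots,m-1\}^d:\gcd(m,r_1,\dots,r_d)=1\}.
\]
For $r\in R(m)$, let $\ell(m,r)$ be the least positive integer $\ell$ such that the numbers $\langle r,x\rangle$, $x\in\{1,\dots,\ell\}^d$, meet every residue class modulo $m$. It exists, since $\ell=m$ has this property.

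For prime $m$, the next statement is contained in the second moment argument of Amir and Gurel-Gurevich \cite[proof of Theorem 1]{AGG} on diameters of random Cayley graphs. We need it for all $m$.

\begin{theorem}\label{thm:cover}
For every integer $m\geq1$ and every real $L>0$,
\[
 \#\{r\in R(m):\ell(m,r)\geq L\}\ll_n m^nL^{-d}.
\]
\end{theorem}

We deduce this from a first moment estimate. Write $e(\theta)=e^{2\pi i\theta}$, and for an integer $h\geq1$ put
\[
 K(\theta)=\frac1h\sum_{x=1}^he(x\theta),\qquad
 W(r)=\sum_{t=1}^{m-1}\ \prod_{i=1}^d\Bigl|K\Bigl(\frac{tr_i}m\Bigr)\Bigr|^n.
\]
The function $K$ has period $1$ and satisfies $|K|\leq1$. Summing the geometric series gives
\begin{equation}
 |K(\theta)|\leq\frac1{h\,|\sin\pi\theta|}\leq\frac1{h\,|\theta|}\qquad\bigl(0<|\theta|\leq\tfrac12\bigr).
 \label{eq:geometric}
\end{equation}

\begin{lemma}\label{lem:mean}
For all integers $m,h\geq1$ we have $\sum_{r\in R(m)}W(r)\ll_n m^nh^{-d}$.
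\end{lemma}

\begin{proof}
It suffices to show that each $t\in\{1,\dots,m-1\}$ contributes $\ll_n(m/h)^d$. Write $t/m=p/q$ in lowest terms, so that $q\mid m$ and $q\geq2$. To $r\in R(m)$ attach the integer vector $\xi\in(-q/2,q/2]^d$ with $\xi\equiv pr\pmod q$. Then $K(tr_i/m)=K(\xi_i/q)$ for all $i$.

Since $p$ is invertible modulo $q$, the vector $\xi$ determines $r$ modulo $q$. Hence each $\xi$ arises from at most $(m/q)^d$ vectors $r$. Also $\xi\neq0$, for otherwise $q$ would divide all of $m,r_1,\dots,r_d$.

Put $\rho=q/h$. We apply \eqref{eq:geometric} to a coordinate of $\xi$ of largest absolute value, and $|K|\leq1$ to the others. As there are $\ll_nj^{d-1}$ integer vectors with $|\xi|_\infty=j$, and $n=d+1$, the contribution of $t$ is at most
\[
 \Bigl(\frac mq\Bigr)^d\sum_{\xi\in\Z^d\setminus\{0\}}\min\Bigl(1,\frac\rho{|\xi|_\infty}\Bigr)^{n}
 \ll_n\Bigl(\frac mq\Bigr)^d\biggl(\sum_{1\leq j\leq\rho}j^{d-1}+\rho^{d+1}\sum_{j>\rho}j^{-2}\biggr).
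\]
For every $\rho>0$, including $\rho<1$, the two sums over $j$ are at most $\rho^d$ and $2/\rho$, respectively. So the contribution is $\ll_n(m\rho/q)^d=(m/h)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
If $L\leq n$, the trivial bound $\#R(m)\leq m^d$ is enough. Otherwise let $h\geq1$ be the largest integer with $nh<L$, so that $L\leq2nh$.

Suppose that $\ell(m,r)\geq L$. Then some class $b$ modulo $m$ contains no number $\langle r,x\rangle$ with $x\in\{1,\dots,nh\}^d$. In particular, the congruence
\[
 \sum_{i=1}^dr_i\,(x_{i1}+\dots+x_{in})\equiv b\pmod m
\]
has no solution with all $x_{ij}\in\{1,\dots,h\}$. Counting its solutions by orthogonality of the characters modulo $m$, we get
\[
 0=\frac{h^{dn}}m\sum_{t=0}^{m-1}e\Bigl(-\frac{tb}m\Bigr)\prod_{i=1}^dK\Bigl(\frac{tr_i}m\Bigr)^n.
\]
The term $t=0$ of the sum equals $1$, so $W(r)\geq1$. By Lemma \ref{lem:mean}, the number of such $r$ is $\ll_nm^nh^{-d}\ll_nm^nL^{-d}$.
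\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

We may assume that $T$ is an integer. At most $(T/g)^n$ vectors in $\{1,\dots,T\}^n$ have all entries divisible by $g$. This gives the standard estimate
\begin{equation}
 \#G(T)\geq T^n\Bigl(1-\sum_{g\geq2}g^{-2}\Bigr)\geq\frac{T^n}3.
 \label{eq:primitive}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry, at the cost of a factor $n$, we need only count the vectors $a\in G(T)$ with $f(a)\geq D\,\Pi(a)$ whose smallest entry is $a_1$. Put $m=a_1$ and divide with remainder:
\[
 a_{i+1}=k_im+r_i,\qquad k_i\geq1,\quad0\leq r_i<m\qquad(1\leq i\leq d).
\]
The triple $(m,k,r)$ determines $a$, and $r\in R(m)$ because $\gcd(a)=1$.

Every integer $b$ is congruent modulo $m$ to a number $x_1a_2+\dots+x_da_n$ with $1\leq x_i\leq\ell(m,r)$. If $b>d\,T\,\ell(m,r)$, then $b$ exceeds this number by a positive multiple of $m=a_1$, so $b$ is a positive integral combination of $a_1,\dots,a_n$. Therefore
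\[
 f(a)\leq d\,T\,\ell(m,r),\qquad\text{while}\qquad\Pi(a)^d\geq m^nk_1\cdots k_d.
\]
Hence $f(a)\geq D\,\Pi(a)$ forces
\[
 \ell(m,r)\geq\frac{D\,(m^nk_1\cdots k_d)^{1/d}}{d\,T}.
\]
By Theorem \ref{thm:cover}, for given $m$ and $k$ the number of such $r$ is
\[
 \ll_n\frac{T^d}{D^d\,k_1\cdots k_d}.
\]
This bound does not depend on $m$. For given $k$ we have $mk_i\leq T$ for all $i$, so there are at most $T(k_1\cdots k_d)^{-1/d}$ values of $m$. The total count is thus
\[
 \ll_n\frac{T^n}{D^d}\sum_{k\in\Z^d_{>0}}(k_1\cdots k_d)^{-1-\frac1d}
 =\zeta\Bigl(1+\frac1d\Bigr)^d\,\frac{T^n}{D^d}.
\]
Dividing by $\#G(T)$ and using \eqref{eq:primitive} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $0<s<d$, Theorem \ref{thm:main} gives
\[
 \E\bigl((f/\Pi)^s\bigr)\leq1+s\int_1^\infty D^{s-1}\prob(f/\Pi>D)\,\mathrm dD\ll_{n,s}1.
\]
Since $d\geq2$, we may take $s=1$, and so $\E(\frob/\Pi)\ll_n1$.

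For the lower bound we argue as in \cite[Proposition 1]{AHH}, but the crude inequality $f(a)\geq\Pi(a)$ suffices. To prove it, note that each of the $a_1$ integers in $(f(a),f(a)+a_1]$ equals $\langle a,z\rangle$ for some $z\in\Z^n_{>0}$, and then $z_i\leq f(a)/a_i$ for $i\geq2$. These integers are incongruent modulo $a_1$, so the vectors $(z_2,\dots,z_n)$ are distinct. Hence $a_1\leq f(a)^d/(a_2\cdots a_n)$, as claimed. Finally, by \eqref{eq:primitive},
\[
 \E\Bigl(\frac{f-\frob}\Pi\Bigr)\leq\frac{3nT}{T^n}\biggl(\sum_{j=1}^Tj^{-1/d}\biggr)^n\ll_nT^{1-\frac nd}=T^{-\frac1d}.
\]
Thus $\liminf_{T\to\infty}\E(\frob/\Pi)\geq1$.
\end{proof}

\begin{remark}
The conjecture in \cite{Str} is stated for the positive primitive vectors in $T\mathcal D$, where $\mathcal D\subset\R^n_{\geq0}$ is bounded and has non-empty interior. This form follows from Theorem \ref{thm:main}, with a constant depending also on $\mathcal D$. Indeed, these vectors lie in $G(cT)$ for some $c=c(\mathcal D)$. Their number is $\gg_{\mathcal D}T^n$ whenever it is non-zero, because primitive vectors have density $1/\zeta(n)$ in large dilates of a box inside $\mathcal D$.
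\end{remark}

\end{document}
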